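\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathtools,a4wide}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[lem]{Remark}
\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\R}{\mathbf R}
\newcommand{\A}{\mathbf A}
\newcommand{\OO}{\mathcal O}
\newcommand{\KK}{\mathcal K}
\newcommand{\DD}{\mathcal D}
\newcommand{\MM}{\mathcal M}
\newcommand{\ZZ}{\mathcal Z}
\newcommand{\Sg}{\mathfrak S}
\newcommand{\mean}{\mathfrak M}
\newcommand{\bm}{\mathbf m}
\newcommand{\bn}{\mathbf n}
\newcommand{\bt}{\mathbf t}
\newcommand{\eps}{\varepsilon}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SU}{\mathrm{SU}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Ad}{Ad}
\newenvironment{psm}{\left(\begin{smallmatrix}}{\end{smallmatrix}\right)}

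\begin{document}

\title[Hermitian cusp forms and a single discriminant]{Distinguishing Hermitian cusp forms by the Fourier coefficients of a single discriminant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that, away from the forms of Maass type and of theta type, Hermitian cusp forms of degree $n\ge2$ and weight $k\ge n+2$ over any imaginary quadratic field are determined by their Fourier coefficients of one single discriminant. Any discriminant prime to that of the field will do, with $O(X^{1-\delta})$ exceptions up to $X$. The result is deduced from an asymptotic formula in degree $2$, valid for almost all discriminants, which uses the elliptic cusp forms in many Fourier--Jacobi coefficients at once.
\end{abstract}
\maketitle

\section{Introduction}

Which Fourier coefficients does one have to know in order to recognise a modular form? In degree greater than one, the answers have come as a chain of shrinking sets. Zagier \cite{Za} showed that the primitive coefficients suffice for Siegel forms of degree $2$, and Yamana \cite{Ya} extended this to higher degrees and to Hermitian forms. Saha \cite{Sa} passed to square-free discriminants for Siegel cusp forms of degree $2$, and B\"ocherer--Das \cite{BD} did so in every degree.

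For Hermitian cusp forms of degree $2$ over the fields of class number one, Anamby--Das \cite{AD} found $\gg X^{1-\eps}$ essentially square-free discriminants up to $X$ which carry a non-zero coefficient. Recently Narahara \cite{Na} treated all degrees and all imaginary quadratic fields, and obtained a positive proportion of the prime discriminants.

These theorems produce \emph{some} discriminants, depending on the form. Their proofs isolate one elliptic modular form, and they leave open whether a \emph{typical} discriminant carries a non-zero coefficient. One may hope for more, since a large discriminant has many classes of matrices: a single discriminant might already determine the form. In this paper we prove this for almost every discriminant, once two natural obstructions are removed.

Let $K$ be any imaginary quadratic field, with discriminant $-D$, ring of integers $\OO$ and different $\mathfrak d$. Let $S^n_k$ be the space of cusp forms of weight $k$ for $\SU(n,n)(\OO)$; it contains the cusp forms for $\mathrm U(n,n)(\OO)$. An element of $S_k^n$ has an expansion
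\[F(Z)=\sum_{0<T\in\Lambda_n}a(F,T)\,e(\tr TZ),\qquad \Lambda_n=\{T=T^*:\ t_{ii}\in\Z,\ t_{ij}\in\mathfrak d^{-1}\}.\]
The discriminant of $T$ is the integer $d(T)=D^{\lfloor n/2\rfloor}\det T$. Call $d\ge1$ \emph{admissible} if $(d,D)=1$ and, for even $n$, $(-1)^{n/2}d$ is a local norm from $K$ at each $p\mid D$. Every $d(T)$ prime to $D$ is admissible. For $K=\Q(i)$ and $n=2$ the condition reads $d\equiv3\pmod 4$.

Two matrices lie in the same \emph{special genus} if they are equivalent under $\SL_n(\OO\otimes\Z_p)$ for every $p$. The obstructions come from two subspaces of $S_k^n$.
\begin{itemize}
\item $\MM$ consists of the $F$ for which $a(F,T)$ depends only on the special genus of $T$. It contains the Maass lifts and the Ikeda lifts \cite{I2}.
\item $\Theta$ consists of the $F$ with $a(F,T)=0$ whenever some inert prime divides $d(T)$ exactly once. This is how theta series of Hermitian lattices of rank $n$ behave.
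\end{itemize}
Put
\[\Delta(F,d)=\max\{|a(F,T_1)-a(F,T_2)|:\ T_1,T_2\text{ in one special genus},\ d(T_1)=d\}.\]

\begin{thm}\label{th1}
There is an absolute constant $\delta>0$ with the following property. Let $n\ge2$, $k\ge n+2$, and let $V\subset S_k^n$ be a subspace with $V\cap(\MM+\Theta)=0$. Then for all admissible $d$, apart from a set with $O(X^{1-\delta})$ elements up to $X$,
\begin{itemize}
\item[(a)] every $F\in V$ is determined by the coefficients $a(F,T)$ with $d(T)=d$;
\item[(b)] more precisely, $\Delta(F,d)\gg_{V,\eps}\|F\|\,d^{(k-n)/2-\eps}$ for all $F\in V$ and $\eps>0$.
\end{itemize}
\end{thm}

Thus almost every admissible square-free integer, and almost every admissible prime, is by itself a determining set for $V$. The exponent $(k-n)/2$ is that of the mean square of the coefficients.

The hypothesis on $V$ is necessary for (b). Indeed, if $F\in\MM+\Theta$, then $\Delta(F,d)=0$ for every $d$ exactly divisible by an inert prime, and these $d$ have density one. For almost every $d$, therefore, $F$ lies in $\MM+\Theta$ if and only if $\Delta(F,d)=0$. In degree $2$ the space $\MM+\Theta$ is precisely the span of the eigenforms which violate the Ramanujan conjecture (Remark~\ref{deg2}).

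Here is an outline of the proof. In Section~\ref{sec3} we descend from degree $n$ to degree $2$ by operations which preserve determinants and create level only at the primes dividing $D$. If $F\notin\MM+\Theta$, we can arrange that the resulting form has a tempered component. It then remains to prove the following theorem. In it, $b_m(d)$ and $b'_m(d)$ are the vectors of normalised coefficients of discriminant $d$ in the $m$-th Fourier--Jacobi coefficients of $H$ and $H'$, and $w_m$ is a smooth weight at scale $M$; see Section~\ref{sec22}.

\begin{thm}\label{th2}
There are absolute constants $\eta,\delta_0>0$ with the following property. Let $H,H'$ be cusp forms of degree $2$, weight $k\ge4$ and any level, adapted to a union of residue classes $\DD$ as in Section~\ref{sec22}. Assume that $H'$ is a tempered eigenform. Put $M=X^\eta$ and
\[\ZZ_{H,H'}(d)=\sum_{m\le M^2,\ (m,d)=1}w_m\langle b_m(d),b_m'(d)\rangle .\]
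Then
\[\sum_{X<d\le 2X}\big|\ZZ_{H,H'}(d)-\Sg(d)\langle H,H'\rangle\big|\ll X^{1-\delta_0},\]
where $\Sg$ depends only on $H'$ and $\DD$, and $d^{-\eps}\ll\Sg(d)\ll d^\eps$ for $d\in\DD$.
\end{thm}

Each $b_m$ is a combination of the coefficients of elliptic newforms of level dividing a fixed multiple of $m^2$. The main point is that for tempered $H'$ different indices $m$ involve essentially different newforms, and hardly any with complex multiplication. The terms of $\ZZ_{H,H'}(d)$ are then nearly independent as $d$ varies, and their sum concentrates. Section~\ref{sec4} describes how the mass of $H'$ is distributed over the pairs $(m,d)$. Section~\ref{sec5} turns this into information on the newforms and estimates the variance.

Descent through theta components goes back to the papers quoted above, and so does the use of sieved second moments \cite{Sa,AD}. Lemma~\ref{split}(b) adapts the Taylor expansion argument of \cite{Za,Ya}. The Weil representation is also used in \cite{AD,Na} to control common factors of index and discriminant; Proposition~\ref{large} is a quantitative counterpart. In shape, Theorem~\ref{th2} resembles the local-global theorem of Bourgain--Kontorovich \cite{BK}, though the method differs.

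We do not prove that the exceptional set is finite. The constant $\delta$ is very small, and the implied constants are ineffective. The condition $k\ge n+2$ makes the forms of degree $2$ cohomological, so that unconditional base change applies.

\section{Notation and terminology}

We write $T[\gamma]=\gamma^*T\gamma$ and $\OO_p=\OO\otimes\Z_p$. For a finite set of primes $\Sigma$, put $\Z_\Sigma=\prod_{p\in\Sigma}\Z_p$. The mean value of a sequence is $\mean(u)=\lim_{Y\to\infty} Y^{-1}\sum_{d\le Y}u(d)$. The letter $A$ denotes absolute constants, not always the same. Implied constants may depend on $\eps$, $K$, the weight, the level and the fixed Hermitian forms, and on nothing else. Strong approximation means \cite[Theorem 7.12]{PR}.

\subsection{Hermitian modular forms}
Let $G_n=\SU(n,n)$, let $\Gamma(N)\subset G_n(\Z)$ be the principal congruence subgroups, and put $\KK_p=G_n(\Z_p)$. By strong approximation, $G_n(\A_f)$ acts on the cusp forms of weight $k$ and all levels. The action is unitary for the Petersson product, normalised by a probability measure. A form has \emph{level in $\Sigma$} if it is fixed by $\KK_p$ for all $p\notin\Sigma$; we always assume that $\Sigma$ contains the primes dividing $D$.

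The group $\KK_p$ is a special maximal compact subgroup. So every double coset of $\KK_p$ contains a diagonal matrix \cite[3.3.3]{Ti}. Also, an open non-compact subgroup of $G_n(\Q_p)$ is the whole group \cite{Pr}. With strong approximation this gives:
\begin{equation}\label{max}
\text{a non-zero cusp form fixed by $\KK_p$ is fixed by no other element of $G_n(\Q_p)$.}
\end{equation}

Put $\bn(u)=\begin{psm}1&u\\0&1\end{psm}$ for Hermitian $u$, and $\bm(g)=\diag(g,g^{*-1})$. Let $\psi$ be the standard character of $\A_f/\widehat\Z$. For $g\in\SL_n(K\otimes\A_f)$ and any $\gamma\in\SL_n(K)$ close enough to $g$,
\begin{equation}\label{act}
a(\bn(u)F,T)=\psi(\tr Tu)\,a(F,T),\qquad a(\bm(g)F,T)=a(F,T[\gamma]).
\end{equation}
Let $\Omega$ be defined by open and closed conditions on $T$ at finitely many primes. The part of the Fourier series of $F$ with $T\in\Omega$ is denoted by $P_\Omega F$. It is a finite linear combination of translates $\bn(u)F$, and $P_\Omega$ is an orthogonal projection. For $u\in\Z_\Sigma^\times$ put $\bt_u=\bm(\diag(1,\dots,1,u))$. Then
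\begin{equation}\label{tu}
\bt_uP_\Omega\bt_u^{-1}=P_{\Omega'},\qquad\Omega'=\Omega[\diag(1,\dots,1,u^{-1})].
\end{equation}

An \emph{eigenform} is a non-zero cusp form $F$ of level in $\Sigma$ which is an eigenvector of the spherical Hecke algebra of $G_n(\Q_p)$ for every $p\notin\Sigma$. It generates an irreducible representation of $G_n(\Q_p)$, with spherical function $\Phi_p(g)=\langle gF,F\rangle/\|F\|^2$. We call $F$ \emph{tempered} if all these representations are tempered. For $n=2$, Macdonald's formula \cite{Mac} then gives, uniformly in $p$,
\begin{equation}\label{mac}
\Phi_p(g)\ll(1+a)^Ap^{-3a-b}\qquad\big(g\in\KK_p\,\bm(\diag(p^a,p^b))\,\KK_p,\ a\ge b\ge0\big).
\end{equation}

\subsection{Fourier--Jacobi coefficients}\label{sec22}
Let $B>0$ have size $j<n$, and let $r$ be a $j\times(n-j)$ matrix over $K$. The theta components of the $B$-th Fourier--Jacobi coefficient of $F$ are
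\[F_{B,r}(Z)=\sum_{T'}a\Big(F,\begin{pmatrix}B&r\\r^*&T'+B^{-1}[r]\end{pmatrix}\Big)e(\tr T'Z).\]
They are cusp forms of degree $n-j$ and weight $k-j$, and together they transform by the dual of the Weil representation attached to $B$ (see \cite{I1}). We use two standard consequences.
\begin{itemize}
\item[(J1)] For $g\in G_{n-j}(\A_f)$, the form $g(F_{B,r})$ is a finite linear combination of forms $(gF)_{B,r'}$. The same combination works for all $F$ of a given level.
\item[(J2)] If $F$ is fixed by $\KK_p$, $B\in\Lambda_j\otimes\Z_p$ and $B\OO_p^j=\mathfrak d^{-1}\OO_p^j$, then $F_{B,r}$ is fixed by $\KK_p$.
\end{itemize}

Now let $n=2$. Fix $\Sigma$, an open subgroup $U\subset\Z_\Sigma^\times$, an element $x\in\Z_\Sigma^\times$ and positive units $c_1,c_2$ of $\Z[1/\Sigma]$. Put $\DD=\{d\ge1:d\in xU^2\}$. A cusp form $H$ of level in $\Sigma$ is \emph{adapted} to $\DD$ (with these data) if it is fixed by $\bt_u$ for $u\in U$, and its coefficients are supported on the matrices
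\begin{equation}\label{Tm}
T=\begin{pmatrix}c_1m&r\\\bar r&t\end{pmatrix},\qquad m\ge1\text{ prime to }\Sigma,\quad\det T=c_2d,\quad d\in\DD.
\end{equation}
Let $H,H'$ be adapted with the same data, and of level $N$. By \eqref{act}, $a(H,T)$ depends only on $m$, $d$ and $r\bmod c_1mN\OO$. We put
\[b_m(d)=\big(d^{1-k/2}a(H,T)\big)_{r\bmod c_1mN\OO},\qquad w_m=CM^{-k}m^{k-2}e^{-4\pi c_1m/M},\]
and define $b'_m(d)$ from $H'$ in the same way. The constant $C>0$, independent of $M$, is fixed in Proposition~\ref{equi}.

Put $\kappa=k-1$. The vector of theta components of index $c_1m$ is
\[h_m(\tau)=\sum_d b_m(d)\,d^{(\kappa-1)/2}e\Big(\frac{c_2d}{c_1m}\tau\Big).\]
Embed $\SL_2=G_1$ in $G_2$ through the second coordinate. An element of $\SL_2(\Z)$ which fixes $H$ acts on $h_m$ through the unitary Weil representation, whose level divides $N_1m$. Here $N_1$ is a fixed, sufficiently divisible integer composed of the primes of $\Sigma$. We may assume that $\DD$ is a union of classes modulo $N_1$, and that the entries of $h_m(c_1m\tau/c_2)$ lie in $S_\kappa(\Gamma_1(q_m))$, where $q_m=N_1m^2$.

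\subsection{Elliptic modular forms}\label{sec23}
Newforms have weight $\kappa\ge3$. The level of $f$ is $N_f$, and its normalised coefficients satisfy $\lambda_f(d)\ll d^\eps$ by Deligne's theorem. If $f$ has complex multiplication (CM), $\chi_f$ is the associated quadratic character; otherwise $\chi_f=0$.

In each class of newforms under twisting we fix a member whose level divides that of all the others, and call it \emph{minimal}. If $f$ is minimal and the newform $f\otimes\chi$ has level dividing $q$, then $\chi$ is defined modulo $q$. We need the following facts about minimal forms.
\begin{itemize}
\item[(E1)] The adjoint lift $\Ad f$ determines $f$ \cite[\S4.1]{Ra}. If $f,g$ are not CM, then $\Ad f$ is cuspidal \cite{GJ}, and $\Ad f\simeq\Ad g\otimes\chi$ forces $\chi=1$. Indeed, central characters give $\chi^3=1$. Self-duality makes $\chi^2$ a self-twist of $\Ad f$, and this is trivial by Ribet's open image theorem \cite{Ri}.
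\item[(E2)] If $f\ne g$ and $g$ is not CM, then $f\boxtimes\bar g$ is cuspidal on $\GL_4$ \cite[Theorem M]{Ra}. If it is a twist of $f'\boxtimes\bar g'$ for another such pair, then $\{f,g\}=\{f',g'\}$. This follows from (E1), since the exterior square of $f\boxtimes\bar g$ is a twist of $\Ad f\boxplus\Ad g$.
\item[(E3)] Let $N_f,N_g$ divide $q$ and let $(a,q)=1$. By the Rankin--Selberg method, $\mean(\lambda_f\bar\lambda_g1_{d\equiv a\,(q)})$ vanishes if $f\ne g$. If $f=g$, it equals $(1+\chi_f(a))\,\mathfrak c(f,q)/q$, where $\mathfrak c(f,q)\gg q^{-\eps}$ by \cite{HL}.
\end{itemize}

\section{Proof of Theorem~\ref{th1}}\label{sec3}

\subsection{Choosing a Fourier coefficient}
We begin by showing that the ramified primes impose no condition beyond admissibility.

\begin{lem}\label{ram}
Let $p\mid D$, and let $F\neq0$ be a cusp form of degree $n\ge1$ fixed by $\KK_p$. Let $x\in\Z_p^\times$, with $(-1)^{n/2}x$ a norm if $n$ is even. Then $a(F,T)\neq0$ for some $T$ with $d(T)\in x(\Z_p^\times)^2$.
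\end{lem}
\begin{proof}
We first find a non-zero coefficient with $d(T)\in\Z_p^\times$, lying in $(-1)^{n/2}N(\OO_p^\times)$ if $n$ is even. For $n=1$ this follows from \eqref{max}, as otherwise $\bn(1/p)$ would fix $F$.

For $n\geq2$, \eqref{max} shows in the same way that some $T$ with $a(F,T)\ne0$ has an off-diagonal entry generating $\mathfrak d^{-1}\OO_p$. After a signed permutation, the upper left $2\times2$ block $B$ of $T$ satisfies the hypothesis of (J2). Moreover
\[d(B)=Dt_{11}t_{22}-N(\sqrt{-D}\,t_{12})\in-N(\OO_p^\times),\]
because $1+D\Z_p$ consists of norms. This settles $n=2$. For $n>2$, apply induction to a non-zero $F_{B,r}$. (The same splitting shows that every $d(T)$ prime to $D$ is admissible.)

Conjugation by a diagonal unitary similitude with unit entries normalises $\KK_p$ and fixes diagonal matrices. It therefore preserves each double coset of $\KK_p$, and hence the function $\langle\bn(u)F,F\rangle$. So the measure $\Omega\mapsto\|P_\Omega F\|^2$ on $\Lambda_n\otimes\Z_p$ is invariant under $T\mapsto vT[\diag(w,1,\dots,1)]$ for $v\in\Z_p^\times$, $w\in\OO_p^\times$. This map multiplies $d(T)$ by $v^nN(w)$, and the lemma follows.
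\end{proof}

\begin{lem}\label{split}
Let $n\ge3$ and $R=\OO[1/\Sigma]$.
\begin{itemize}
\item[(a)] Let $T>0$ have entries in $R$, and let $j\le n-2$. Suppose that for each $p\notin\Sigma$ there are $j$ vectors in $\OO_p^n$ which are orthonormal for $T$. Then $T[\gamma]=\diag(1_j,T')$ for some $\gamma\in\SL_n(R)$. At finitely many $p\notin\Sigma$, the first $j$ columns of $\gamma$ can be taken arbitrarily close to the given vectors.
\item[(b)] A cusp form $F\neq0$ of level in $\Sigma$ has a non-zero coefficient at some $T$ satisfying the hypothesis of (a) with $j=n-2$.
\end{itemize}
\end{lem}
\begin{proof}
(a) There are $j$ orthonormal vectors in $K^n$, by Landherr's theorem. By Witt's theorem, $\SU(T)(\Q_p)$ is transitive on such systems. The group $\SU(T)$ is isotropic at the primes of $\Sigma$, since $n\ge3$. Strong approximation thus gives an orthonormal system in $R^n$ with the required approximations. Its orthogonal complement has trivial Steinitz class, so it is free. Rescaling the last basis vector makes the determinant $1$.

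(b) Expand $F$ in the off-diagonal entries of $Z$. A non-zero Taylor coefficient of lowest total degree is a cusp form of level in $\Sigma$ in each diagonal variable. Take a non-zero Fourier coefficient $(t_1,\dots,t_n)$ of it, and let only $t_2$ vary. By \cite[Theorem 4.6.8]{Mi}, we can make $t_2$ prime to all $p\notin\Sigma$ dividing $t_1$.

Hence $a(F,T)\ne0$ for some $T$ which is primitive at all $p\notin\Sigma$. Such a $T$ represents $1$ over $\OO_p$, so (a) applies with $j=1$. The form $(\bm(\gamma^{-1})F)_{1,0}$ is then non-zero, and has level in $\Sigma$ by (J2). We repeat the argument until the degree is $2$.
\end{proof}

\subsection{Reduction to tempered forms of degree $2$}

\begin{lem}\label{tri}
Let $H$ be an eigenform of degree $2$ and weight $k\ge4$ which is not tempered. Then one of the following holds, according to its eigenvalues.
\begin{itemize}
\item[(i)] $a(\bm(h)H,T)=a(H,T)$ for all split $\ell\notin\Sigma$, all $T>0$ and all $h\in\SU(T)(\Q_\ell)$.
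\item[(ii)] $a(H,T)=0$ whenever $v_\ell(\det T)$ is odd for some inert $\ell\notin\Sigma$.
\end{itemize}
\end{lem}
\begin{proof}
Extend $H$ by zero to the other components of the Shimura variety of $\mathrm{GU}(2,2)$ of level $N\geq3$. This shows that its eigenvalues come from a cuspidal representation $\pi$ of $\mathrm{GU}(2,2)(\A)$ unramified outside $\Sigma$. As $k\ge4$, $\pi_\infty$ is a cohomological discrete series.

By Shin's base change theorem \cite{Sh}, there is an isobaric sum $\Pi$ of conjugate self-dual discrete representations, of total degree $4$ over $K$, which is the base change of $\pi$ at every $p\notin\Sigma$. Its infinitesimal character is that of an algebraic representation, so its exponents are distinct and lie in $\frac12+\Z$. By \cite{MW}, the summands are Speh representations $\pi_i[e_i]$ with $\pi_i$ cuspidal and conjugate self-dual. If all $e_i=1$, then each $\pi_i$ is regular algebraic up to a twist, hence tempered at all finite places \cite[Theorem 1.2]{Ca}. So some $e_i\geq2$.

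In each case below, the representation at $\ell$ is a subquotient of one induced from a character of a maximal parabolic subgroup. The quotient by that subgroup is a variety of subspaces $W$ of the standard four-dimensional space. Suppose that the projection of $W$ to the last two coordinates has dimension at most one. Then $W$ is fixed by every $\bn(u)$ such that $u$ kills this projection, and the inducing character is trivial on these elements. The character $\psi(\tr Tu)$ is non-trivial on them if $\ell$ splits, since $T$ is invertible. It is also non-trivial if $\ell$ is inert and $T$ is anisotropic: take $u\in\Q_\ell\, yy^*$ with $y$ orthogonal to the projection. By \cite[\S6]{BZ}, such $W$ do not contribute to the twisted Jacquet module at $T$.

If some $e_i\ge3$, take $\ell$ split. Then $W$ runs over lines, so all these Jacquet modules vanish. This contradicts $H\ne0$.

If all $e_i=2$, take $\ell$ split. Then $W$ runs over planes, and the remaining planes form a single orbit of the group of all $\bn(u)$. The Jacquet module has dimension at most one, so $\SU(T)(\Q_\ell)\simeq\SL_2(\Q_\ell)$ acts trivially on it. This gives (i).

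Otherwise $\Pi$ has a summand $\chi[2]$ with $\chi$ a Hecke character. The infinitesimal character shows that $\chi_\infty(z)=(z/\bar z)^a$ with $a\in\Z$. The restriction of $\chi$ to the ideles of $\Q$ is either trivial or the odd character of $K$, so it is trivial. Thus at an inert $\ell$, $\chi[2]$ is the base change of the trivial representation of $\mathrm U(1,1)$, and $W$ runs over isotropic lines. A binary $T$ with $v_\ell(\det T)$ odd is anisotropic, which gives (ii).
\end{proof}

For the rest of this section, $\Sigma$ is the set of primes dividing $D$ and $c_2=D^{-\lfloor n/2\rfloor}$. Admissibility of $x\in\Z_\Sigma^\times$ is defined by the same norm condition as before.

\begin{prop}\label{descent}
Let $F\in S_k^n$ lie outside $\MM+\Theta$, and let $x\in\Z_\Sigma^\times$ be admissible. Then there are $U$, $c_1$, a linear map $L$ from $S_k^n$ to the adapted forms of degree $2$ and weight $k-n+2$, and an adapted tempered eigenform $H'$, such that $\langle LF,H'\rangle\ne0$ and
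\begin{equation}\label{Lbound}
a(LF',T)\ll\Delta(F',d)\qquad(F'\in S_k^n,\ \det T=c_2d).
\end{equation}
\end{prop}
\begin{proof}
\emph{Step 1: three local operators.} Write $F$ as a sum of eigenforms with distinct systems of eigenvalues. One of them, $F_1$, lies neither in $\MM$ nor in $\Theta$. Let $P_0$ be the projection to $d(T)\in x(\Z_\Sigma^\times)^2$. Lemma~\ref{ram}, applied to one prime after another, gives $P_0F_1\ne0$. There is also an inert $\ell_2$ such that $P_2F_1\ne0$, where $P_2$ is the projection to $v_{\ell_2}(\det T)=1$.

By \eqref{act}, the coefficients of $F_1$ on the special genus of $T'$ are the values of the function $g\mapsto a(\bm(g)F_1,T')$ on $\SU(T')(\Q)\backslash\SU(T')(\A_f)$. Choose $T'$ for which this is not constant, and a split prime $\ell_1\nmid d(T')$. By strong approximation, the function is not constant on $\SU(T')(\Q_{\ell_1})\simeq\SL_n(\Q_{\ell_1})$.

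This group is generated by $\SL_n(\Z_{\ell_1})$ and the copy of $\SL_2(\Q_{\ell_1})$ which fixes $n-2$ given orthonormal vectors of $\OO_{\ell_1}^n$. So some $h$ in that copy moves the image of $F_1$ in the twisted Jacquet module at $T'$. Equivalently,
\[P_{\Omega_1}(1-\bm(h))F_1\ne0\]
for all small $\ell_1$-adic neighbourhoods $\Omega_1$ of $T'$.

\emph{Step 2: a matrix $T$.} The forms $F_1$ and $P_0F_1$ generate the same tensor product of representations at $\ell_1$ and $\ell_2$. Different systems of eigenvalues generate orthogonal spaces. Hence
\[P_{\Omega_1}(1-\bm(h))P_2P_0F\ne0.\]
Let $T$ index a non-zero coefficient of this form. If $n\ge3$, choose it by Lemma~\ref{split}(b) for $\Sigma\cup\{\ell_1,\ell_2\}$. Since $T$ has corank at most one modulo $\ell_1$ and $\ell_2$, Lemma~\ref{split}(a) applies for $\Sigma$. It gives $\gamma\in\SL_n(\OO[1/D])$ with $T[\gamma]=\diag(1_{n-2},T_2)$. If $n=2$, put $\gamma=1$ and omit the theta components below.

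A small change of $h$ does not affect $\bm(h)F$. Taking $\Omega_1$ small and using the approximation in Lemma~\ref{split}(a), we may therefore assume that $\gamma^{-1}h\gamma=\diag(1_{n-2},h_2)$ with $h_2\in\SU(T_2)(\Q_{\ell_1})$.

\emph{Step 3: a difference at a ramified prime.} Fix $p_0\mid D$. The group $\SU(T)$ is isotropic at $p_0$; for $n=2$ this holds because $-d(T)$ and $D$ are local norms. The function
\[g\mapsto a(\bm(g)F,T)-a(\bm(gh)F,T)\]
on the compact space $\SU(T)(\Q)\backslash\SU(T)(\A_f)$ has mean zero and does not vanish at $1$. By strong approximation it takes different values at $1$ and at some $h_0\in\SU(T)(\Q_{p_0})$.

Let $\Omega_0\subset\Lambda_n\otimes\Z_{p_0}$ be a compact open neighbourhood of $T$, so small that $S[h_0]$ is $\SL_n(\OO_{p_0})$-equivalent to $S$ for all $S\in\Omega_0$. By \eqref{act}, each coefficient of $P_{\Omega_0}(1-\bm(h_0))F'$ is a difference of two coefficients of $F'$ in one special genus. Put
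\[L_0F'=\big(\bm(\gamma^{-1})P_{\Omega_0}(1-\bm(h_0))F'\big)_{1_{n-2},0}.\]
This form has level in $\Sigma$ by (J2), and $L_0$ satisfies \eqref{Lbound}.

So does $\bt_uL_0$ for every $u\in\Z_\Sigma^\times$. To see this, use (J1) and move $\bt_u$ to the right, where it fixes $F'$. This replaces $\gamma$ by an adelic matrix of determinant one, and $(\Omega_0,h_0)$ by a pair with the same property.

\emph{Step 4: a tempered component.} By the choice of $h_0$, the form $H=L_0F$ satisfies $a(\bm(h_2)H,T_2)\ne a(H,T_2)$. Some eigencomponent $H_0$ of $H$ has the same property. Both sides are coefficients of determinant $\det T_2$, and $v_{\ell_2}(\det T_2)=1$. So $H_0$ is tempered by Lemma~\ref{tri}, and it has a non-zero coefficient of determinant $c_2d(T)$.

Write $d(T)=xu^2$ with $u\in\Z_\Sigma^\times$. Choose $U$ so small that $\bt_v$, $v\in U$, fixes the image of $\bt_uL_0$ pointwise. Let $\Omega$ be the set \eqref{Tm}, which is stable under these $\bt_v$. By \eqref{tu} there is a $c_1$ for which $H'=P_\Omega\bt_uH_0\ne0$. With $L=P_\Omega\bt_uL_0$ we get $\langle LF,H'\rangle=\|H'\|^2\neq0$.
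\end{proof}

\subsection{Deduction of Theorem~\ref{th1} from Theorem~\ref{th2}}
It suffices to prove (b). Fix an admissible $x$. By Proposition~\ref{descent} there are finitely many pairs $(L_i,H_i')$ with
\[\max_i|\langle L_iF,H'_i\rangle|\gg\|F\|\qquad(F\in V).\]
The sets $xU_i^2$ have a neighbourhood of $x$ in common. The admissible $x$ form a compact set, so it is enough to treat the $d\in(X,2X]$ in this neighbourhood, for large $X$.

Apply Theorem~\ref{th2} to $(L_iF,H_i')$ for $F$ in a basis of $V$, and to $(H_i',H_i')$. Outside a set of $O(X^{1-\delta_0/2})$ integers $d$, all the errors are at most $X^{-\delta_0/2}$. Let $d$ be outside this set and let $F\in V$. By linearity, some $i$ satisfies
\[|\ZZ_{L_iF,H_i'}(d)|\gg X^{-\eps}\|F\|,\qquad \ZZ_{H_i',H_i'}(d)\ll X^\eps.\]
Cauchy--Schwarz gives $\ZZ_{L_iF,L_iF}(d)\gg X^{-3\eps}\|F\|^2$.

On the other hand, for $(m,d)=1$ the norm of $r$ in \eqref{Tm} is a prescribed unit modulo $m$. So $b_m(d)$ has $O(m^{1+\eps})$ non-zero entries. As $\sum_m m\,w_m\ll1$, the bound \eqref{Lbound} gives
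\[\ZZ_{L_iF,L_iF}(d)\ll X^\eps d^{n-k}\Delta(F,d)^2.\]
This proves (b) with $\delta=\delta_0/2$. \qed

\section{Interlude on the mass of the Fourier--Jacobi coefficients}\label{sec4}

From now on $H,H'$ are as in Theorem~\ref{th2}, with $\|H'\|=1$. Let $\mathcal A$ be a set of pairs $(m,d)$ which is periodic in $d$ for each $m$. Put
\[B(\mathcal A)=\sum_{m\le M^2}w_m\,\mean\big(1_{\mathcal A}\langle b_m,b_m'\rangle\big),\qquad B'(\mathcal A)=\sum_{m\le M^2}w_m\,\mean\big(1_{\mathcal A}\|b_m'\|^2\big).\]

\subsection{Equidistribution in residue classes}

\begin{prop}\label{equi}
There is an absolute $\eta_0>0$ such that, for a suitable $C$ and every union $\mathcal A$ of residue classes of pairs $(m,d)$ modulo $q$,
\[B(\mathcal A)=\langle P_{\mathcal A}H,H'\rangle+O(q^AM^{-\eta_0}).\]
This holds for any two adapted forms.
\end{prop}
\begin{proof}
Regard $\Psi=(P_{\mathcal A}H)\overline{H'}(\det Y)^k$, where $Y=\operatorname{Im}Z$, as a function on $\Gamma(q')\backslash G_2(\R)$ with $q'\ll q^A$. It is $O(q^A)$, and so are its derivatives of bounded order. Let $\mathcal N$ be the Heisenberg group generated by the $\bn(u)$ with $u_{22}=0$ and the $\bm\begin{psm}1&\lambda\\0&1\end{psm}$. Put $a_M=\bm(\diag(M^{-1/2},1))$. We compute in two ways the average $I$ of $\Psi(ga_M)$ over the arithmetic quotient of $\mathcal N\rtimes\SL_2(\R)$.

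Fix a point of $\SL_2(\R)$ above $\tau$, with $\operatorname{Im}\tau=y$. Averaging over $u$ forces the entries $t_{11}$ and $r$ in the two Fourier series to agree. We have
\[\tr TY=t_{11}/M+y\det T/t_{11}+yt_{11}|\lambda+r/t_{11}|^2.\]
So the sum over $r$ in a residue class unfolds the $\lambda$-integral to a Gaussian integral, equal to $1/(4yt_{11})$. The average over $\mathcal N$ is therefore a constant times
\[M^{-k}\sum_m m^{-1}e^{-4\pi c_1m/M}\,y^\kappa\langle h_m^{\mathcal A}(\tau),h_m'(\tau)\rangle,\]
where $h_m^{\mathcal A}$ belongs to $P_{\mathcal A}H$. By the Rankin--Selberg formula, the average of $y^\kappa\langle h_m^{\mathcal A},h_m'\rangle$ is a constant times $m^\kappa\mean(1_{\mathcal A}\langle b_m,b_m'\rangle)$. Thus, for the right $C$, $I$ is the sum $B(\mathcal A)$ extended over all $m$. Taking $M=m$ shows that $\mean\|b_m\|^2\ll m^2$, so the terms $m>M^2$ are negligible.

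For the second computation we use Margulis's thickening, as in the proof of \cite[Theorem 2.3]{KM}. The group $\mathcal N$ is the expanding horospherical subgroup for $a_M$, and $\SL_2$ commutes with $a_M$. Since $G_2(\R)$ has property (T), smooth functions of mean zero have correlations $O(M^{-\beta})$ under $a_M$ in terms of a fixed Sobolev norm, with $\beta>0$ independent of the lattice \cite[\S3]{KS}.

Let $0<\rho<1$. The points of $\SL_2$ of height above $1/\rho$ have measure $O(\rho)$. Along the closed $\mathcal N$-orbit through any other point, the injectivity radius is $\gg\rho^A$. Thicken this orbit by $\rho^A$ in the directions which $a_M$ does not expand, and apply mixing. We obtain
\[I=\int\Psi+O\big(q^A(\rho+\rho^{-A}M^{-\beta})\big).\]
Now take for $\rho$ a small negative power of $M$.
\end{proof}

\subsection{Local densities}
For $p\notin\Sigma$, let $\varpi_p(\Omega)=\|P_\Omega H'\|^2$. This is the probability measure on $\Lambda_2\otimes\Z_p$ with Fourier transform $\Phi_p(\bn(u))$. It is invariant under $\GL_2(\OO_p)$, because the double coset of $\bn(u)$ depends only on the elementary divisors of $u$. Since $H'$ is an eigenform,
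\begin{equation}\label{prod}
\langle P_\Omega H,H'\rangle=\langle P_{\Omega_\Sigma}H,H'\rangle\prod_{p\notin\Sigma}\varpi_p(\Omega_p)\qquad\Big(\Omega=\Omega_\Sigma\times\prod_p\Omega_p\Big).
\end{equation}
Put $\sigma_p(j)=p^j\varpi_p\{p\nmid t_{11},\ v_p(\det T)=j\}$.

These numbers are moments of Hecke eigenvalues. Decompose $b_m'=\sum_gb'_{m,g}$ according to all newforms $g$ of level dividing $q_m$, and put $\nu(m,g)=w_m\mean\|b'_{m,g}\|^2$ for $m\le M^2$. Define
\[y_{p,j}(m,g)=1_{p\nmid m}\frac{|\lambda_g(p^j)|^2}{L_p(g)},\qquad L_p(g)=\sum_{i\ge0}\frac{|\lambda_g(p^i)|^2}{p^i}=1+O(1/p).\]
For $p\nmid md$ we have $b'_{m,g}(p^jd)=\lambda_g(p^j)b'_{m,g}(d)$, and different newforms are orthogonal in the mean. Hence
\begin{equation}\label{mom}
\sum_{m,g}\nu(m,g)\,y_{p,j}(m,g)=p^jB'\{p\nmid m,\ v_p(d)=j\}=\sigma_p(j)+O(p^{A(j+1)}M^{-\eta_0}).
\end{equation}
By \eqref{prod}, the corresponding formula for $y_{p,j}\,y_{p',j'}$ with $p\ne p'$ has main term $\sigma_p(j)\sigma_{p'}(j')$.

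\begin{lem}\label{local}
The following hold uniformly in $p\notin\Sigma$ and $j$.
\begin{itemize}
\item[(a)] For $j\ge1$, $\varpi_p\{p^j\mid t_{11}\}=p^{-j}(1+O(p^{-2}))$ and $\varpi_p\{p^j\mid t_{11},\ p\mid\det T\}\ll p^{-j-1}$.
\item[(b)] For $j\ge0$, $\sigma_p(j)=1+O(1/p)$ and $\sigma_p(j)\gg1$.
\end{itemize}
\end{lem}
\begin{proof}
Write $\Phi(\alpha,\beta,\gamma)=\Phi_p(\bn(u))$ for $u=\begin{psm}\alpha&\beta\\\bar\beta&\gamma\end{psm}$ modulo integral matrices. Let $\alpha=0$ or $|\alpha|_p=p$. We claim that
\begin{equation}\label{sumPhi}
\sum_{(\beta,\gamma)\text{ of exact denominator }p^i}|\Phi(\alpha,\beta,\gamma)|\ll i^Ap^{-i}\qquad(i\ge1).
\end{equation}
In \eqref{mac} we have $a=i$ and $p^{a+b}=\max(p^i,|\alpha\gamma-N\beta|_p)$. Choose representatives with $|\beta|_{\mathfrak p}\ge1$ for all $\mathfrak p\mid p$. Then
\[\sum_{\gamma\in p^{-i}\Z_p/\Z_p}\max(p^i,|\alpha\gamma-N\beta|_p)^{-1}\le 2p^i|N\beta|_p^{-1}.\]
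This is clear if $\alpha=0$ or $|N\beta|_p>p^{i+1}$. In the remaining case at most $p^{i-1}$ terms equal $p^{-i}$ and the others equal $p^{-i-1}$, so the sum is at most $2/p$. Since $\sum_\beta|N\beta|_p^{-1}\le(i+1)^2$, the claim follows.

The first measure in (a) is $p^{-j}\sum_{\alpha\in p^{-j}\Z_p/\Z_p}\Phi(\alpha,0,0)$, and \eqref{mac} applies with $b=0$. In the second set $r$ lies in a prime $\mathfrak p\mid p$. Fourier inversion and \eqref{sumPhi}, with the two coordinates exchanged, bound its measure by $O(p^{-j}/N\mathfrak p)$.

For (b), put $S_j=p^j\varpi_p\{p\nmid t_{11},\ p^j\mid\det T\}$. A matrix in this set is carried to one with $r\equiv t\equiv0\pmod{p^j}$ by $\begin{psm}1&\lambda\\0&1\end{psm}$ for a unique $\lambda\in\OO/p^j\OO$. Invariance of $\varpi_p$ and Fourier inversion give
\[S_j=\sum_{p^j\beta,\,p^j\gamma\text{ integral}}\Big(\Phi(0,\beta,\gamma)-\frac1p\sum_{\alpha\in p^{-1}\Z_p/\Z_p}\Phi(\alpha,\beta,\gamma)\Big).\]
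By \eqref{sumPhi}, $S_j=1+O(1/p)$ and $S_j$ converges as $j\to\infty$. The same holds for $\sigma_p(j)=S_j-S_{j+1}/p$.

It remains to show $\inf_j\sigma_p(j)>0$ for each fixed $p$. Let $M\to\infty$ in \eqref{mom} and take a weak limit. We obtain a positive measure $\mu_p$ on $[0,\pi/2]$ with
\[\sigma_p(j)=\int U_j^2\,d\mu_p,\qquad U_j(\theta)=\frac{\sin(j+1)\theta}{\sin\theta}.\]
It is non-zero, since $\sum_jp^{-j}\sigma_p(j)=S_0>0$ by \eqref{max}. Thus $\sigma_p(0)>0$. If $\sigma_p(j)=0$, then $\mu_p$ is supported on the zeros of $U_j$. The sequence $\sigma_p(i)$ is then periodic and not constant, which contradicts its convergence. Finally $U_j^2+U_{j+1}^2-2\cos\theta\,U_jU_{j+1}=1$ implies $U_j^2+U_{j+1}^2\ge1/2$. So the limit of $\sigma_p(j)$ is positive too.
\end{proof}

We can now define the singular series. Put
\[s_p(0)=\frac{\varpi_p\{p\nmid\det T\}}{1-1/p},\quad s_p(j)=\frac{\sigma_p(j)}{1-1/p}\ \ (j\ge1),\qquad\Sg(d)=\frac{1_\DD(d)}{\mean(1_\DD)}\prod_{p\notin\Sigma}s_p(v_p(d)).\]
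By $\GL_2(\OO_p)$-invariance, $s_p(v_p(\cdot))$ is the density of $\det T$ under the restriction of $\varpi_p$ to the set $p\nmid(t_{11},\det T)$. That set has measure $1-O(p^{-2})$, whence $s_p(0)=1+O(p^{-2})$. Also $s_p(0)\ge\sigma_p(0)>0$. So $d^{-\eps}\ll\Sg(d)\ll d^\eps$ on $\DD$, and
\begin{equation}\label{conv}
\Sg(d)=1_\DD(d)\sum_{l\mid d}\mathfrak s(l),\qquad \mathfrak s(l)\ll1,\qquad\sum_l|\mathfrak s(l)|\,l^{-1/2}<\infty.
\end{equation}
At $\Sigma$, the distribution of $d$ under $\langle P_\Omega H,H'\rangle$ is supported on $xU^2$ and is $U^2$-invariant by \eqref{tu}. Hence it is uniform. With \eqref{prod} this gives, for every residue class $a\bmod q$,
\begin{equation}\label{sing}
\sum_{e\ge1}\mu(e)\,\langle P_{\{e\mid m,\ e\mid d,\ d\equiv a\,(q)\}}H,H'\rangle=\langle H,H'\rangle\,\mean(\Sg\,1_{d\equiv a\,(q)}).
\end{equation}
The $e$-th term is $O(e^{-2+\eps})$ by Lemma~\ref{local}(a).

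\begin{rmk}\label{deg2}
For $n=2$ and $k\ge4$, the space $\MM+\Theta$ is spanned by the non-tempered eigenforms. These lie in $\MM$ or $\Theta$ by Lemma~\ref{tri}. Conversely, a form in $\Theta$ has no tempered component, because $\sigma_p(1)>0$.

For $\MM$, take $h=\diag(p,p^{-1})$ at $p$ and $\Omega=\{T\in\Lambda_2\otimes\Z_p:p^2\mid t,\ p\nmid\det T\}$. Then $P_\Omega(1-\bm(h))$ kills $\MM$, and hence each eigencomponent of a form in $\MM$. For a tempered component, Lemma~\ref{local}(a) would give $\Phi_p(\bm(h))=\varpi_p(\Omega)+O(p^{-3})\sim p^{-2}$. This contradicts \eqref{mac} for large $p$.
\end{rmk}

\subsection{Large divisors of the index}
Proposition~\ref{equi} only reaches moduli up to a small power of $M$. Beyond that range we have the following substitute.

\begin{prop}\label{large}
There is an absolute $\eta_1>0$ such that, for $1\le z\le M^{\eta_1}$,
\begin{itemize}
\item[(a)] $B'\{e\mid m\}\ll M^\eps z^{-1/2}$ for every integer $e>z$;
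\item[(b)] $B'\{m\text{ and }d\text{ have a common square-free divisor}>z\}\ll M^\eps z^{-1/2}$.
\end{itemize}
\end{prop}
\begin{proof}
Put $y=z^{1/2}$; we may assume $2\le y\le M^{1/5}$. An integer $e>z$ has either a prime factor $p>y$ or a divisor in $(y,z]$. If $\eta_1$ is small, the second case is covered by Proposition~\ref{equi}, \eqref{prod} and Lemma~\ref{local}(a). So it suffices to prove
\begin{equation}\label{goal}
B'\{p\mid m\}\ll M^\eps/y\quad(p>y),\qquad\sum_{p>y}B'\{p\mid m,\ p\mid d\}\ll M^\eps/y.
\end{equation}

\emph{Step 1: passage to small determinants.} Let $\mathbf a(T)$ be the vector of the $a(H'|\gamma,T)$, $\gamma\in\Gamma(N)\backslash G_2(\Z)$. Its norm depends only on the $\SL_2(\OO)$-class of $T$. Let $\mathbf h$ be the vector of all theta components of index $c_1m$ of all these forms. It transforms under $\SL_2(\Z)$ by a unitary representation of $\SL_2(\Z/N_1m)$. Bounding its Petersson norm by an integral over $\operatorname{Im}\tau>1/2$, we get
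\begin{equation}\label{shallow}
\mean\|b_m'\|^2\ll\frac1m\sum_T\|\mathbf a(T)\|^2(\det T)^{2-k}e^{-\det T/t_{11}},
\end{equation}
where $t_{11}=c_1m$ and $r$ runs modulo $t_{11}N\OO$.

Let $j=v_p(m)\ge1$. The part of $\mathbf h$ with $p\mid\det T$ is $E\mathbf h$, where $E$ projects to the vectors fixed by $\begin{psm}1&p^{j-1}\\0&1\end{psm}\in\SL_2(\Z/p^j)$. Let $\bar E$ be the average of the conjugates of $E$, and let $E_0\le E$ project to the vectors fixed by all conjugates of that element. Then
\[\bar E\le E_0+\frac2{p+1}.\]
For $j=1$, the vectors fixed by the unipotent group make up at most a fraction $2/(p+1)$ of the dimension of a non-trivial irreducible representation of $\SL_2(\mathbf F_p)$. For $j\ge2$, a non-trivial character of $\mathfrak{sl}_2(\mathbf F_p)$ kills at most two of the $p+1$ nilpotent lines.

The squared Petersson norm of $E\mathbf h$ is the Petersson product of $\bar E\mathbf h$ and $\mathbf h$. Since $E_0\mathbf h$ is modular for all of $\SL_2(\Z)$, its norm can be bounded as in \eqref{shallow}. So $\mean(1_{p\mid d}\|b_m'\|^2)$ is bounded by the part of \eqref{shallow} with $p\mid\det T$, plus $O(1/p)$ times the whole.

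Put $R=M^{1+\eps}$. After multiplication by $w_m$, the terms of \eqref{shallow} with $t_{11}>R$ or $\det T>R$ are negligible. Grouping the others by $\SL_2(\OO)$-classes gives, up to a negligible error,
\begin{equation}\label{classes}
B'\{p\mid m\}\ll M^{-3+\eps}\sum_{[T],\ \det T\le R}\frac{\|\mathbf a(T)\|^2}{(\det T)^{k-2}}\,\#\{v\in\OO^2:T[v]\le R,\ p\mid T[v]\}.
\end{equation}

\emph{Step 2: three mean squares.} For classes with $\det T\asymp Y$ we claim that
\begin{equation}\label{three}
\sum_{[T]}\|\mathbf a(T)\|^2\ll Y^k,\qquad\sum_{\min T\le J^2}\|\mathbf a(T)\|^2\ll J^4Y^{k-1},\qquad\sum_{T\equiv0\,(p)}\|\mathbf a(T)\|^2\ll p^{-2}Y^k.
\end{equation}
Write $\|\cdot\|_\infty$ for the supremum norm of a cusp form on the group. Parseval's identity bounds $\sum_T\|\mathbf a(T)\|^2e^{-4\pi\tr TS}$ by $O(\|H'\|_\infty^2(\det S)^{-k})$ for $S>0$. The $S$ of determinant $1/Y$, modulo $\SL_2(\OO)$, form a hyperbolic $3$-orbifold of finite volume. Integrate over the points within distance one of the points defined by the $T^{-1}$ in question. Each class contributes $\gg\|\mathbf a(T)\|^2$. This gives the first bound. It also gives the second, where the domain lies in cusp neighbourhoods of volume $O(J^4/Y)$.

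For the third we need $\|P\varphi\|_\infty\ll1/p$, where $\varphi=H'|\gamma$ and $P$ projects to $T\equiv0\pmod p$. Let $\KK'$ be the conjugate of $\KK_p$ by $\diag(p^{-1},p^{-1},1,1)$, and let $\varphi'$ be the average of $\varphi$ over $\KK'$. The operator $P$ averages over the big cell of $\KK'/(\KK'\cap\KK_p)$, which omits a fraction $O(1/p)$. So $\|P\varphi-\varphi'\|_\infty\ll1/p$. Also $\|\varphi'\|\le\|P\varphi\|\ll1/p$ by Lemma~\ref{local}(a). Up to a dilation by $p$, $\varphi'$ lies in the fixed finite-dimensional space $S_k(\Gamma(N))$. Hence $\|\varphi'\|_\infty\ll\|\varphi'\|$, and \eqref{three} follows.

\emph{Step 3: counting.} Regard $T[v]$ as a quadratic form on $\Z^4$. Two of its successive minima are $\asymp\min T\gg1$, and two are $\asymp\det T/\min T$. In a reduced basis, the $v$ with $T[v]\le R$ therefore lie in a box of volume $O(R^2/\det T)$ with all sides $\gg(\min T)^{1/2}$. If $\min T>J^2$ and $T\not\equiv0\pmod p$, then $p\mid T[v]$ holds for a proportion $O(1/p+1/J)$ of this box.

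For the other $T$ we use the whole box and the last two bounds in \eqref{three}. With $J=M^{1/5}$, the right side of \eqref{classes} is
\[\ll M^\eps\big(1/p+1/J+J^4/M+1/p^2\big)\ll M^\eps/y.\]
This is the first bound in \eqref{goal}.

For the second, use the end of Step 1. The terms with the factor $1/p$ contribute $O(M^\eps/y)$, because $m$ has $O(\log M)$ prime factors. In the other terms $p\mid\det T$, so each class occurs for $O(\log M)$ primes, and the same estimate applies. The classes with $T\equiv0\pmod p$ contribute $M^\eps\sum_{p>y}p^{-2}$.
\end{proof}

\section{The family of elliptic modular forms}\label{sec5}

Put $P=M^{\eta_2}$, where $\eta_2\le\eta_1$ is a small absolute constant. We choose it so that the error in Proposition~\ref{equi} is $O(P^{-100})$ for all moduli used below; these are at most a fixed power of $P$. The same then holds for \eqref{mom}. The constant $\eta$ in $M=X^\eta$ is chosen last.

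\subsection{Twist classes}
Collecting the newforms which are twists of one another, we can write
\[w_m^{1/2}\,1_{(m,d)=1}\,b_m(d)=\sum_f\alpha_{m,f}(d)\lambda_f(d).\]
Here $f$ runs over the minimal forms with $N_f\mid q_m$. The vector $\alpha_{m,f}(d)$ has period $q_m$, and we take it to be zero if $(d,q_m)>1$ or $\chi_f(d)=-1$. By (E3) it is supported on $\DD$. Put $\omega_{m,f}=\mean\|\alpha_{m,f}\lambda_f\|^2$, and define $\alpha'_{m,f}$, $\omega'_{m,f}$ from $H'$. By (E3) and Proposition~\ref{equi},
\[\sum_{m,f}\omega_{m,f}\ll1,\qquad\sum_{m,f}\omega'_{m,f}\ll1,\qquad\omega'_{m,f}\le\sum_{g\text{ a twist of }f}\nu(m,g).\]

\begin{lem}\label{squares}
Let $u$ be an integer prime to $m$ whose image in $\Z_\Sigma$ lies in $U$. Then $\langle\alpha_{m,f}(d),\alpha'_{m,f}(d)\rangle$ is invariant under $d\mapsto u^2d$. Moreover $\|\alpha_{m,f}(d)\|^2\ll M^\eps\omega_{m,f}$, and likewise for $\alpha'_{m,f}$.
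\end{lem}
\begin{proof}
Take $\sigma\in\SL_2(\Z)$ congruent to $\diag(u,u^{-1})$ modulo a high power of $q_m$. It fixes $H$ and $H'$, since $\bt_u$ does. So it acts on $h_m$ and $h'_m$ by one and the same unitary matrix.

On the other hand, $\sigma$ preserves Petersson products and twist classes. It carries the part of a Fourier series with $d\equiv a\pmod{q_m}$ to the part with $d\equiv u^{\pm2}a$. So the mean of $\langle\alpha_{m,f},\alpha'_{m,f}\rangle|\lambda_f|^2$ is the same on the classes $a$ and $u^2a$, and (E3) gives the invariance.

The same argument applies to $\|\alpha_{m,f}\|^2$. The $u^2$ fill $\gg q_mM^{-\eps}$ classes modulo $q_m$, so the bound follows from (E3).
\end{proof}

\begin{prop}\label{spread}
There is an absolute $c\in(0,1/2)$ such that
\begin{itemize}
\item[(a)] $\sum_m\omega'_{m,f}\ll P^{-1+\eps}$ for every $f$;
\item[(b)] $\sum_m\sum_{f\ \mathrm{CM}}\omega'_{m,f}\ll P^{-c}$;
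\item[(c)] $\sum_{m'}\sum_{f:\,N_f\mid q_m}\omega'_{m',f}\ll P^{-c}$ for every $m\le M^2$.
\end{itemize}
\end{prop}
\begin{proof}
Let $p$ run over the primes in $(P,2P]$; each $m\le M^2$ is divisible by $O(1)$ of them. Let $\phi$ be a fixed polynomial in $|\lambda(p)|^2$ with Sato--Tate mean $\bar\phi$. Then $\phi-\bar\phi$ is a linear combination of the functions $|\lambda(p^j)|^2-1$. So \eqref{mom}, its version for two primes, and Lemma~\ref{local}(b) give, for any $|\epsilon_p|\le1$,
\begin{equation}\label{cheb}
\sum_{m,g}\nu(m,g)\Big|\sum_{p\nmid m}\epsilon_p\frac{\phi(|\lambda_g(p)|^2)-\bar\phi}{L_p(g)}\Big|^2\ll P.
\end{equation}

(a) Put $x_p=|\lambda_f(p)|^2$. For each unramified $p$, one of $|x_p-1|$ and $|(x_p-1)^2-1|$ is at least $1/2$. Take $\phi(x)=x$ or $\phi(x)=(x-1)^2$, and suitable signs $\epsilon_p$. The inner sum in \eqref{cheb} is then $\gg P/\log P$ for all twists $g$ of $f$. This proves (a).

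(b) Take $\epsilon_p=1$ and $\phi(x)=(1-x/4)^j$, with $j$ so large that $\bar\phi\le1/10$. If $\chi_g(p)=-1$, then $\phi(|\lambda_g(p)|^2)=1$. So the CM forms for which this happens at a quarter or more of the primes have total weight $O(P^{-1+\eps})$.

For the remaining forms, $\chi=\chi_g$ has conductor $O(M^4)$, and the average of $\chi(p)$ is at least $1/3$. Following Linnik, apply the large sieve to $(\sum_p\chi(p))^j$ with $j$ fixed and $P^j\geq M^8$. This shows that there are $O(M^\eps)$ such characters.

By Gallagher's theorem \cite[Theorem 7]{Ga}, there is an absolute $b\in(0,1)$ such that $\sum_p\chi(p)\log p\le P/10$ for large $P$ and all non-principal real $\chi$ of conductor at most $P^b$. (An exceptional zero only decreases this sum.) So our characters have conductor above $P^b$. The conductor divides $q_m$, so each of them forces $m$ to be divisible by a fixed integer $\gg P^{b/2}$. Proposition~\ref{large}(a) now gives (b).

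(c) The level $N_f$ divides $N_1e^2$, where $e=(m,m')$. The values $e\le P^{1/10}$ allow $O(P^{1/2})$ forms $f$, and we use (a). For each of the $O(M^\eps)$ larger divisors $e$ of $m$ we use Proposition~\ref{large}(a).
\end{proof}

\subsection{Second moments}
Fix a smooth $W\ge0$, supported in $[1/2,3]$ and equal to $1$ on $[1,2]$. For functions of $d$, the norms $\|\cdot\|_1$, $\|\cdot\|_2$ and the product $(\cdot,\cdot)_X$ refer to the weights $X^{-1}W(d/X)$.

We shall meet products of two or four of the $\lambda_f$ or their conjugates, times a periodic function supported on integers prime to the levels. All levels and periods are $O(M^A)$. Expand the periodic function in characters. The resulting Dirichlet series are Rankin--Selberg $L$-functions, up to Euler products which are $O(M^A)$ for $\operatorname{Re}s\ge3/4$. By the convexity bound, the weighted average of such a product equals the contribution of the pole at $s=1$, if any, plus $O(M^AX^{-1/4})$. There are $O(M^A)$ products in all. We take $\eta$ so small that these errors add up to $O(X^{-1/5})$, and we omit them below.

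\begin{prop}\label{struct}
Put $Y=P^{c/16}$. There is an absolute $c'>0$ such that
\[\ZZ_{H,H'}=\ZZ^\sharp+\ZZ_1+\ZZ_2,\qquad\|\ZZ_1\|_1\ll P^{-c/2},\qquad\|\ZZ_2\|_2\ll P^{-c'}.\]
Here $\ZZ^\sharp$ is a linear combination of indicator functions of residue classes to moduli $O(Y^2)$, and the absolute values of its coefficients add up to $O(X^\eps Y^4)$.
\end{prop}
\begin{proof}
We have
\[\ZZ_{H,H'}(d)=\sum_m\sum_{f,g}\langle\alpha_{m,f}(d),\alpha'_{m,g}(d)\rangle\,\lambda_f(d)\overline{\lambda_g(d)}.\]
Let $\ZZ_1$ be the part where $g$ is CM. Its bound follows from Cauchy--Schwarz, (E3) and Proposition~\ref{spread}(b). From now on $g$ is not CM.

\emph{The terms $f\ne g$.} Expand the square of the $L^2$-norm of their sum. By (E2), the triples $(m,f,g)$ and $(m',f',g')$ produce a pole only if $\{f,g\}=\{f',g'\}$. In that case $N_f,N_g$ divide both $q_m$ and $q_{m'}$, and Lemma~\ref{squares} bounds the term by
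\[X^\eps(\omega_{m,f}\,\omega'_{m,g}\,\omega_{m',f'}\,\omega'_{m',g'})^{1/2}.\]
By Cauchy--Schwarz, the cases $(f',g')=(f,g)$ and $(f',g')=(g,f)$ contribute at most $X^\eps$ times
\[\sum_{N_g\mid q_m}\omega_{m,f}\,\omega'_{m',g}\qquad\text{and}\qquad\Big(\sum\omega_{m,f}\,\omega_{m',g}\Big)^{1/2}\Big(\sum_{N_f\mid q_m}\omega'_{m,g}\,\omega'_{m',f}\Big)^{1/2}\]
respectively, the sums being over $m,m',f,g$. Both are $O(P^{-c/2})$ by Proposition~\ref{spread}(c). So these terms go into $\ZZ_2$.

\emph{The terms $f=g$.} By Lemma~\ref{squares} their sum has the form
\[1_\DD(d)\sum_\chi\chi(d)\ZZ_\chi(d),\qquad\ZZ_\chi(d)=\sum_{m,f}\gamma_{m,f,\chi}\,|\lambda_f(d)|^2\,1_{(d,q_m)=1}.\]
Here $\chi$ runs over real primitive characters, including the trivial one, and $\gamma_{m,f,\chi}=0$ unless the conductor of $\chi$ divides $m^2$. Moreover
\[\gamma_{m,f,\chi}\ll M^\eps\tilde\omega_{m,f},\qquad\tilde\omega_{m,f}=(\omega_{m,f}\,\omega'_{m,f})^{1/2}.\]
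By Cauchy--Schwarz, the $\tilde\omega$-weight of any set of pairs $(m,f)$ is bounded by a constant times the square root of its $\omega'$-weight.

Let $R\le Y$, and consider first the $\chi$ of conductor above $R$. Two different characters $\chi,\chi'$ produce no pole. This follows from (E1), because $\chi\chi'$ stays non-trivial after multiplication by a character modulo $N_1$. Each $\chi$ forces $m$ to be divisible by a fixed integer above $R^{1/2}$. So $\ZZ_\chi\ll X^\eps R^{-1/8}$ pointwise, by Proposition~\ref{large}(a). Also $\sum_\chi|\ZZ_\chi|\ll X^\eps$. Hence these characters contribute $O(X^\eps R^{-1/16})$ to the $L^2$-norm.

Now fix $\chi$ of conductor at most $R$. Write
\[|\lambda_f(d)|^21_{(d,q_m)=1}=\sum_{l\mid d}\xi_{m,f}(l),\qquad\xi_\chi(l)=\sum_{m,f}\gamma_{m,f,\chi}\,\xi_{m,f}(l),\]
so that $\ZZ_\chi(d)=\sum_{l\mid d}\xi_\chi(l)$. The function $\xi_{m,f}$ is real, multiplicative and $O(l^\eps)$, and $\xi_{m,f}(p)=\lambda_{\Ad f}(p)$ for $p\nmid q_m$. So $\sum_l\xi_{m,f}(l)\xi_{m',g}(l)l^{-s}$ equals $L(s,\Ad f\times\Ad g)$ times a function which is holomorphic and $O(M^\eps)$ for $\operatorname{Re}s\ge3/4$.

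We use the density theorem of Brumley--Thorner--Zaman \cite[\S1]{BTZ}. Let $\pi_0$ and $\pi$ be cuspidal on $\GL_3$, of analytic conductor at most $Q$ and satisfying the Ramanujan conjecture. As $\pi$ varies, the functions $L(s,\pi\times\pi_0)$ have altogether $O((Q^2T)^{10^79^4\theta})$ zeros with $\operatorname{Re}s\ge1-\theta$ and $|\operatorname{Im}s|\le T$.

Take $Q\ll M^A$ and $T=M$, and fix an absolute $\theta\in(0,1/4)$ for which this bound is $O(P^{1/4})$. Given $f$, call $g$ bad if $g=f$ or if $L(s,\Ad f\times\Ad g)$ has such a zero. By Proposition~\ref{spread}(a), the bad $g$ have $\tilde\omega$-weight $O(P^{-1/4+\eps})$. For the other $g$, the Borel--Carath\'eodory and three circles theorems give $L(s,\Ad f\times\Ad g)\ll M^\eps$ for $\operatorname{Re}s\ge1-\theta/2$, $|\operatorname{Im}s|\le M/2$. Mellin inversion then yields
\[\sum_l|\xi_\chi(l)|^2W(l/L)\ll X^\eps L\,(L^{-\theta/2}+P^{-1/4})\qquad(1\le L\le3X).\]
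Hence $\sum_{l\mid d,\ l>Y}\xi_\chi(l)$ has $L^1$-norm $O(X^\eps Y^{-\theta/4})$. It is $O(X^\eps)$ pointwise, so its $L^2$-norm is $O(X^\eps Y^{-\theta/8})$.

Take $R=Y^{\theta/16}$. The $O(R)$ tails and the large conductors can then be put into $\ZZ_2$. What remains is
\[\ZZ^\sharp(d)=1_\DD(d)\sum_{\operatorname{cond}\chi\le R}\chi(d)\sum_{l\mid d,\ l\le Y}\xi_\chi(l),\]
which has the required form.
\end{proof}

\subsection{Proof of Theorem~\ref{th2}}
Put $E=\ZZ_{H,H'}-\langle H,H'\rangle\Sg$. We first show that
\begin{equation}\label{AP}
(E,1_{d\equiv a\,(q)})_X\ll X^\eps P^{-1/4}\qquad(q\ll Y^2).
\end{equation}
The contribution of $\ZZ_{H,H'}$ is $B\{d\equiv a\ (q),\ (m,d)=1\}\int W$. Detect coprimality by $\sum_{e\mid(m,d)}\mu(e)$. The terms $e>P$ contribute $O(M^\eps P^{-1/4})$, by Cauchy--Schwarz and Proposition~\ref{large}(b). To the terms $e\le P$ we apply Proposition~\ref{equi}, and then complete the sum over $e$ at a cost of $O(P^{-1+\eps})$. By \eqref{sing} the result is
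\[\langle H,H'\rangle\,\mean(\Sg\,1_{d\equiv a\,(q)})\int W.\]
By \eqref{conv}, this is also the contribution of $\langle H,H'\rangle\Sg$, up to $O(X^{-1/4})$. This proves \eqref{AP}.

Let $\Sg^\sharp$ be the part of \eqref{conv} with $l\le Y$. Then $\Sg-\Sg^\sharp$ is $O(X^\eps)$ pointwise and has $L^1$-norm $O(Y^{-1/2})$. Put $E^\sharp=\ZZ^\sharp-\langle H,H'\rangle\Sg^\sharp$. After decreasing $c'$, Proposition~\ref{struct} gives
\[E=E^\sharp+\ZZ_1+E_2,\qquad\|E_2\|_2\ll P^{-c'}.\]
The function $E^\sharp$ has the same form as $\ZZ^\sharp$. So \eqref{AP} and the bound for $\ZZ_1$ give
\begin{align*}
\|E^\sharp\|_2^2&=(E,E^\sharp)_X-(\ZZ_1,E^\sharp)_X-(E_2,E^\sharp)_X\\
&\ll X^\eps Y^4\big(P^{-1/4}+P^{-c/2}\big)+P^{-c'}\|E^\sharp\|_2.
\end{align*}
Since $Y^4=P^{c/4}$ and $c<1/2$, we obtain $\|E^\sharp\|_2\ll X^\eps P^{-c/8}+P^{-c'}$. The same bound follows for $\|E\|_1$. As $P=X^{\eta\eta_2}$, this is $O(X^{-\delta_0})$ with an absolute $\delta_0>0$. \qed

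\end{document}
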